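\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand*\Z{\mathbb Z}
\newcommand*\Q{\mathbb Q}
\newcommand*\F{\mathbb F}
\newcommand*\PP{\mathbb P}
\newcommand*\Gm{\mathbb G_m}
\newcommand*\Qb{\overline{\mathbb Q}}
\newcommand*\cL{\mathcal L}
\newcommand*\cG{\mathcal G}
\newcommand*\cO{\mathcal O}
\newcommand*\cP{\mathcal P}
\newcommand*\Kab{K^{\mathrm{ab}}}
\newcommand*\Et{E_{\mathrm{tor}}}
\newcommand*\hh{\hat h}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
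\newtheorem*{remark}{Remark}

\title[Small Canonical Heights in Large Non-Abelian Extensions]{Small Canonical Heights in Large non-Abelian Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$ with a real embedding, and let $L/K$ be a Galois extension with finite local degrees at almost all places. We prove that the canonical height of every rational map has a gap at zero on the field $\Kab L(\Et)$, and even on the points of bounded degree over it. Unless the map is a power, Chebyshev or Latt\`es map, only finitely many of these points have small height. The N\'eron--Tate height on every abelian variety has a gap there as well.
\end{abstract}
\maketitle

\section{Introduction}

Let $f\in\Qb(x)$ be a rational map of degree $d\geq 2$ and let $\hh_f(x)=\lim d^{-n}h(f^n(x))$ be its canonical height, which vanishes exactly at the preperiodic points. For $f=x^2$ this is the Weil height $h$, and Latt\`es maps give the N\'eron--Tate heights of elliptic curves. For an elliptic curve $E$ over $\Q$, Habegger \cite{Hab} proved that the Weil height and the N\'eron--Tate height of $E$ have a gap at zero over $\Q(\Et)$. Frey \cite{Frey} extended the first result to $L(\Et)$, where $L/\Q$ is Galois with uniformly bounded local degrees. Plessis \cite{Ple} and Sahu \cite{Sah} treated further base fields. In another direction, Ferraguti and Pagano \cite{FP} recently established the gap for canonical heights over the maximal abelian extension $\Kab$ of a number field $K$. We will show that the non-abelian fields of Habegger and Frey have a gap for the canonical height of every rational map.

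\begin{theorem}\label{main}
Let $E$ be an elliptic curve over a number field $K$ with infinitely many supersingular places. Let $L/K$ be a Galois extension with finite local degrees at all but finitely many places, and put $\cL=\Kab L(\Et)$. Let $f\in\Qb(x)$ have degree at least $2$ and let $D\geq1$. Then there is $c>0$ such that $\hh_f(x)\geq c$ for every $x\in\PP^1(\Qb)$ that is not preperiodic and satisfies $[\cL(x):\cL]\leq D$.
\end{theorem}

By Elkies \cite{Elk}, the condition on $E$ holds whenever $E$ can be defined over a subfield of $K$ with a real embedding. In particular it holds for every elliptic curve over $\Q$.

We call $f$ \emph{special} if $f\circ\pi=\pi\circ\psi$, where $\cG$ is $\Gm$ or an elliptic curve, $\psi$ is an endomorphism of $\cG$, and $\pi:\cG\to\PP^1$ is non-constant. Up to conjugation these are the maps $x^{\pm d}$, the Chebyshev polynomials and their negatives, and the Latt\`es maps. For all other maps we get finiteness.

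\begin{theorem}\label{finite}
Let $\cL$, $f$ and $D$ be as in Theorem \ref{main} and suppose that $f$ is not special. Then there is $c>0$ such that only finitely many $x\in\PP^1(\Qb)$ satisfy $[\cL(x):\cL]\leq D$ and $\hh_f(x)\leq c$.
\end{theorem}

So such a map has only finitely many preperiodic points of bounded degree over $\cL$, and the same holds for the iterated preimages of any given point. This is a non-abelian counterpart to the theorem of Dvornicich and Zannier \cite{DZ} on cyclotomic preperiodic points of polynomials. Our treatment of the special maps works in any dimension.

\begin{theorem}\label{abelian}
Let $\cL$ and $D$ be as in Theorem \ref{main}. Let $B$ be an abelian variety over $\cL$ and let $\hh$ be the N\'eron--Tate height of a symmetric ample line bundle. Then there is $c>0$ such that $\hh(P)\geq c$ for every non-torsion $P\in B(\Qb)$ with $[\cL(P):\cL]\leq D$.
\end{theorem}

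For points over $\Kab$ this is due to Baker and Silverman \cite{BS}. Our constants are not explicit, unlike those in \cite{Frey}. Nor do we remove the supersingular places. In particular, we do not prove the conjecture attributed to David that the Weil height has a gap on $K(A_{\mathrm{tor}})$ for every abelian variety $A$; see \cite{Ter}.

The proof has two independent parts. In Sections \ref{local} to \ref{deep} we show that a point $z$ of bounded degree over $\cL$ is $p$-adically close to another conjugate of $z$, or else its Frobenius image is close to a conjugate of $z$. The two cases follow Habegger's strategy, which has its origin in \cite{AD}. The use of Sen's theorem in this context is due to Conti and Terracini \cite{CT}. We define the level of a point by the subgroups that inertia generates, and so we need no surjectivity or normal closure hypothesis.

In Section \ref{dynamics} we study the curves on which pairs of conjugate small points accumulate, as is done in \cite{FP}. In both cases, such a curve produces a differential form modulo $p$ that is invariant under an iterate of $f$. For large $p$ this forces $f$ to be special. Neither a dynamical Manin--Mumford theorem nor a classification of invariant curves is needed. The special maps are handled in Sections \ref{groups} and \ref{final} by the descent of Amoroso and Zannier \cite{AZ}, which we adapt to points of bounded degree over a non-abelian field.

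\section{Infinite base fields}

\begin{definition}
A field $\cL=\Kab L(\Et)$ is \emph{admissible} if $K$, $E$ and $L$ satisfy the conditions of Theorem \ref{main}.
\end{definition}

\begin{example}
Let $\Q^{(n)}$ be the compositum of all number fields of degree at most $n$ and let $E$ be defined over $\Q$. Then $\Q^{\mathrm{ab}}\Q^{(n)}(\Et)$ is admissible. In general the local degrees of $L$ need not be bounded uniformly in the place.
\end{example}

\begin{remark}
Finite local degrees at a single prime $p$ would not be enough. For $f=(x^p-x)/p$, Hensel's lemma shows that all iterated preimages of an integer are totally $p$-adic. If the integer is not preperiodic, their canonical heights are positive and tend to zero.
\end{remark}

\begin{lemma}\label{enlarge}
Let $K'$ be a number field. Every admissible field is contained in an admissible field for which $K\supset K'$ and $E$ has no complex multiplication.
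\end{lemma}

\begin{proof}
The conditions on $E$ and $L$ persist when we replace $K$ and $L$ by $KK'$ and $LK'$. If $E$ has complex multiplication, we enlarge $K$ until all endomorphisms are defined over it. Then $K(\Et)\subset\Kab$. So we may replace $E$ by any elliptic curve over $\Q$ without complex multiplication.
\end{proof}

Enlarging $\cL$ only strengthens our theorems. We may therefore assume that $E$ has no complex multiplication and that any given map or variety is defined over $K$.

\section{Local preliminaries}\label{local}

Put $G_K=\Gal(\Qb/K)$ and $G=\Gal(\cL/K)$. We work with a prime $p$ and a place $v\mid p$ of $K$ that have the following properties.
\begin{enumerate}[(P1)]
\item $E$ has good reduction at all places above $p$ and is supersingular at $v$.
\item $L/K$ has finite local degrees at all places above $p$.
\item $p$ is odd and unramified in $K$.
\end{enumerate}
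There are infinitely many such $p$, so later we are free to discard finitely many of them. We fix an embedding $\Qb\subset\overline{\Q_p}$ that induces $v$ and normalize $|p|=1/p$. Let $k_v$ be the residue field of $v$. A bar over an element or a map denotes reduction.

Homogeneous coordinates, and coefficients of forms, will be scaled so that the largest absolute value is $1$. For $z,z'\in\PP^r(\Qb)$ we put
\[
\delta(z,z')=\max_{i,j}|z_iz'_j-z_jz'_i|.
\]
For $|t|<1$, the inequality $\delta(z,z')\leq|t|$ says that $z$ and $z'$ agree modulo $t$. For tuples of points we take the maximum of the distances, which is the same as using the Segre embedding. The \emph{proximity} of $z$ and $z'$ is
\[
m(z,z')=\int_{G_K}\min\bigl(1,-\log\delta(gz,gz')\bigr)\,dg,
\]
where the Haar measure has mass $1$. We write $z^q$ for the point obtained by raising all coordinates to the $q$-th power.

Let $I\subset G$ be the inertia group of our embedding. Let $F$ be the field generated over $L$ by all $E[n]$ with $p\nmid n$. By (P1) and (P2), all inertia groups of $F/K$ above $p$ are finite. Restriction gives an embedding
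\begin{equation}\label{embedding}
G\hookrightarrow\Gal(F/K)\times\Gal(\Kab/K)\times\GL_2(\Z_p).
\end{equation}

\begin{lemma}\label{filtration}
There are closed subgroups $I_0\supset I_1\supset\cdots$ and $N_0\supset N_1\supset\cdots$ of $G$ with the following properties.
\begin{enumerate}[(i)]
\item $I_0$ is a uniform pro-$p$ group that is open in $I$, and $I_n=I_0^{p^n}$.
\item $N_n$ is topologically generated by the $G$-conjugates of $I_n$, and $\bigcap_nN_n=1$.
\item Some open subgroup $H_1\subset G$ acts trivially by conjugation on every quotient $N_n/N_{n+1}$.
\item $N_0$ contains an open subgroup of $\Gal(\cL/F\Kab)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image $J$ of $I$ in $\Gal(\Kab/K)$ is a quotient of $\cO_v^*$. Let $N$ be the intersection of $G$ with $1\times J\times\GL_2(\Z_p)$ in \eqref{embedding}. This is a compact $p$-adic Lie group, it is normal in $G$, and $I\cap N$ is open in $I$. We have $\Lie N\subset\Lie J\oplus\mathfrak{gl}_2$, where $G$ acts trivially on the first summand and by conjugation on the second.

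Choose a $\Z_p$-lattice $\mathfrak i$ in $\Lie(I\cap N)$ and put $\mathfrak n=\sum_{g\in G}g\mathfrak i$. As $G$ is compact, $\mathfrak n$ is a lattice in a $G$-stable subspace of $\Lie N$. Such a subspace is an ideal. After multiplying $\mathfrak i$ and $\mathfrak n$ by a large power of $p$, we may assume that both are powerful Lie lattices and that
\[
I_n=\exp(p^n\mathfrak i),\qquad N_n=\exp(p^n\mathfrak n)
\]
are uniform subgroups of $I$ and $N$, respectively. Then $N_{n+1}$ is the Frattini subgroup of $N_n$, and there is a $G$-equivariant isomorphism $N_n/N_{n+1}\cong\mathfrak n/p\mathfrak n$; see \cite[Chapters 4 and 9]{DDMS}. The conjugates of $I_n$ generate this quotient, hence they generate $N_n$. This proves (i) and (ii). For (iii) take the kernel of the action of $G$ on the finite group $\mathfrak n/p\mathfrak n$.

The Hodge--Tate weights of $E$ are distinct \cite{Tat}, so some $X\in\mathfrak i$ has a non-scalar component in $\mathfrak{gl}_2$. By Serre \cite{Ser}, the image of $G$ in $\GL_2(\Z_p)$ is open. Hence $gX-X$ is a non-zero element of $0\oplus\mathfrak{sl}_2$ for some $g\in G$, and its conjugates span $0\oplus\mathfrak{sl}_2$. So $N_0$ contains an open subgroup of $1\times1\times\SL_2(\Z_p)$. By the Weil pairing, $\Gal(\cL/F\Kab)$ lies in $1\times1\times\SL_2(\Z_p)$, and (iv) follows.
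\end{proof}

\begin{definition}
The \emph{level} of $z\in\PP^r(\cL)$ is the least $n\geq0$ such that $N_n$ fixes $z$.
\end{definition}

The level exists because the stabilizer of $z$ is open. Conjugate points have the same level because $N_n$ is normal.

\begin{lemma}\label{sen}
There is $\rho_1<1$ with the following property. If $n\geq1$, $\tau\in I_{n-1}$, and $\alpha\in\cL$ is fixed by $I_n$ with $|\alpha|\leq1$, then $|\tau\alpha-\alpha|\leq\rho_1$.
\end{lemma}

\begin{proof}
Let $M$ be the completion of the fixed field of $I_0$. It is discretely valued with perfect residue field, and $\cL M/M$ is totally ramified with group $I_0$. Put $e=\ord_M(p)$ and write $I_0^{(t)}$ for the ramification groups in the upper numbering. Sen's theorem \cite{Sen} (see also \cite[Section 4]{Ter}) gives a constant $c_0$ with
\[
I_0^{(ne+c_0)}\subset I_n\subset I_0^{(ne-c_0)}\qquad\text{for all }n.
\]
Fix an integer $k$ with $ke\geq e+2c_0+1$. Let $n$ be large, $u=(n-1)e-c_0$ and $\Gamma=I_0/I_n$. The image of $\tau$ lies in $\Gamma^{(u)}$. Passing to the lower numbering, we get
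\[
\ord_M(\tau\alpha-\alpha)\geq\frac1{|\Gamma|}\int_0^u[\Gamma:\Gamma^{(t)}]\,dt\geq\frac1{|\Gamma^{(u-1)}|}.
\]
Since $I_0^{(u-1)}\subset I_{n-k}$, the right-hand side is at least $p^{-k\dim I_0}$. For each of the finitely many remaining $n$, we use that $|\tau\alpha-\alpha|<1$ and that the fixed field of $I_n$ is discretely valued.
\end{proof}

\section{The case of bounded ramification}

This is the only section in which supersingularity is used.

\begin{lemma}\label{levelzero}
There are a power $q>1$ of $|k_v|$, an element $\varphi\in G$, an open subgroup $H_0\subset G$ and $\rho_0<1$ such that
\[
\delta\bigl((gz)^{q^j},g\varphi^jz\bigr)\leq\rho_0
\]
for all $z\in\PP^r(\cL)$ of level zero, all $g\in H_0$ and all $j\geq1$.
\end{lemma}

\begin{proof}
Take a lift of the Frobenius to the decomposition group in $G$. By (P2), some power of it is trivial on $L$. By (P1), some power of it acts on all $E[n]$ with $p\nmid n$ as multiplication by an integer. Let $\varphi$ be a power with both properties, and let it induce the $q$-th power map on the residue field. Its image in $\Gal(F/K)$ is central. So the commutator $[g,\varphi]$ lies in $\Gal(\cL/F\Kab)$ for every $g\in G$. By Lemma \ref{filtration} (iv) and continuity, the subgroup $H_0=\{g:[g,\varphi]\in N_0\}$ is open.

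For $g\in H_0$ and $z$ of level zero we have $g\varphi^jz=\varphi^jgz$, and this point has the same reduction as $(gz)^{q^j}$. Both points are defined over the fixed field of $N_0$. That field is discretely valued because $I_0\subset N_0$. We let $\rho_0$ be the absolute value of a uniformizer.
\end{proof}

\section{The deeply ramified case}\label{deep}\begin{lemma}\label{poslevel}
Let $z\in\PP^r(\cL)$ have positive level. Then there are $\tau,g_0\in G$ such that $\tau z\neq z$ and $\delta(gz,g\tau z)\leq\rho_1$ for all $g\in H_1g_0$.
\end{lemma}

\begin{proof}
Let $n$ be the level. By Lemma \ref{filtration} (ii), $z$ is moved by some $\tau=g_0^{-1}\tau_0g_0$ with $\tau_0\in I_{n-1}$. Let $g=g_1g_0$ with $g_1\in H_1$. Then $g_1$ and $\tau_0$ commute modulo $N_n$, so
\[
g\tau z=g_1\tau_0g_0z=\tau_0gz.
\]
The point $gz$ is fixed by $I_n$. Scale it so that a coordinate of largest absolute value is $1$, and apply Lemma \ref{sen} to the other coordinates.
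\end{proof}

We now combine the two cases and pass to points of bounded degree. The number $q$ is the one from Lemma \ref{levelzero}.

\begin{proposition}\label{dichotomy}
Let $D,s\geq1$. There is $\eta>0$ such that every $z\in\PP^r(\Qb)$ with $[\cL(z):\cL]\leq D$ satisfies at least one of the following.
\begin{itemize}
\item[(R)] There is $\tau\in G_K$ with $\tau z\neq z$ and $m(z,\tau z)\geq\eta$.
\item[(F)] There are $\varphi_1,\dots,\varphi_s\in G_K$ with
\[
m\bigl((z^q,\dots,z^{q^s}),(\varphi_1z,\dots,\varphi_sz)\bigr)\geq\eta.
\]
\end{itemize}
\end{proposition}

\begin{proof}
For $y\in\PP^r(\Qb)$ let $\ell_y$ be the linear form $\sum y_iT_i$. If $z_0=1$, say, then the restriction of $\ell_y$ to the hyperplane $\ell_z=0$ is $\sum_{i\geq1}(y_i-y_0z_i)T_i$, which has Gauss norm $\delta(z,y)$. By the Gauss lemma, the restriction of a product $\prod_y\ell_y$ has Gauss norm $\prod_y\delta(z,y)$.

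Let $C$ be the product of the $\ell_y$ over the conjugates $y$ of $z$ over $\cL$. Its coefficients define an $\cL$-rational point of a projective space, also denoted by $C$. Put $\rho=\max(\rho_0,\rho_1,|p|)$.

Suppose that $C$ has positive level, and take $\tau$ and $g_0$ from Lemma \ref{poslevel}. The factors $\ell_y$ of $\tau C$ correspond to a different orbit of $\Gal(\Qb/\cL)$. So each such $y$ is a conjugate of $z$ over $K$ with $y\neq z$. Let $g\in G_K$ map into $H_1g_0$. The form $gC$ vanishes on $\ell_{gz}=0$ and $\delta(gC,g\tau C)\leq\rho$, so $\prod_y\delta(gz,gy)\leq\rho$. Hence $\delta(gz,gy)\leq\rho^{1/D}$ for some $y$. One and the same $y$ occurs for a set of $g$ of measure at least $1/(D[G:H_1])$. This gives (R).

Suppose that $C$ has level zero. Let $g\in G_K$ map into $H_0$ and let $1\leq j\leq s$. Raising the coefficients of $gC$ to the power $q^j$ gives a form that, modulo $p$, vanishes on the hyperplane attached to $(gz)^{q^j}$. By Lemma \ref{levelzero}, the form $\varphi^jC$ therefore has a factor $\ell_{y_j}$ with $\delta((gz)^{q^j},gy_j)\leq\rho^{1/D}$. One and the same tuple $(y_1,\dots,y_s)$ occurs for a set of $g$ of measure at least $1/(D^s[G:H_0])$. This gives (F).
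\end{proof}

\section{Some dynamics}\label{dynamics}

In this section $f\in K(x)$ has degree $d\geq2$ and is not special. We write $e_f(a)$ for the ramification index at $a$. The first lemma is essentially Buium's characterization of the special maps by invariant forms modulo $p$ \cite{Bui}. We include a proof, as we need it for an iterate that may depend on $p$.

\begin{lemma}\label{noform}
The following holds for all but finitely many $p$. We have $p>d$, the map $f$ has good reduction at $v$, and there are no integers $k,r\geq1$ and no $U\in\overline{\F}_p(x)^*$ with
\begin{equation}\label{invariant}
U\circ\bar f^k=U\cdot\bigl((\bar f^k)'\bigr)^r.
\end{equation}
\end{lemma}

\begin{proof}
For a rational map $R$ and a point $b$, let $\nu_R(b)\in\{1,2,\dots,\infty\}$ be the least common multiple of all $e_{R^n}(a)$ with $R^n(a)=b$. The postcritical set of $R$ is $\{\nu_R>1\}$. Replacing $R$ by an iterate does not change $\nu_R$.

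Assume that $p>d$, that $f$ has good reduction and that \eqref{invariant} holds. Then $R=\bar f^k$ preserves $\omega=(dx)^r/U$. The ramification indices of $R$ are products of integers at most $d$, so $R$ is tamely ramified. Hence the function $\gamma(a)=1+\ord_a(\omega)/r$ satisfies
\[
\gamma(a)=e_R(a)\gamma(R(a)),\qquad\sum_a(1-\gamma(a))=2.
\]
We claim that $\gamma=1/\nu_R$. If the backward orbit of $b$ is finite, then $R$ permutes it and is totally ramified along it. So $\gamma(b)=0$ and $\nu_R(b)=\infty$. Otherwise let $R^n(a)=b$. The backward orbit of $a$ is infinite too, so there is a point $a'$ with $R^{n'}(a')=a$ and $\gamma(a')=1$. Then $1/\gamma(b)=e_{R^{n+n'}}(a')$, which is a multiple of $e_{R^n}(a)$. This proves the claim. Therefore
\begin{equation}\label{parabolic}
\sum_b\bigl(1-1/\nu_{\bar f}(b)\bigr)=2.
\end{equation}
In particular $\bar f$ has at most four postcritical points.

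Suppose that this happens for infinitely many $p$. Postcritical points of $f$ reduce to postcritical points of $\bar f$, and five distinct points remain distinct for large $p$. So the postcritical set $\cP$ of $f$ is finite. For large $p$, reduction is injective on $f^{-1}(\cP)$, a set that contains $\cP$ and all critical points. Reduction then preserves the ramification indices on this set, and by Riemann--Hurwitz $\bar f$ has no further critical points. The function $\nu_f$ is determined by the map $f^{-1}(\cP)\to\cP$ and these indices. So \eqref{parabolic} holds for $f$ itself. In other words, $f$ is postcritically finite and its orbifold has Euler characteristic zero. Such a map is special (\cite[Section 9]{DH}, \cite{Mil}), a contradiction.
\end{proof}

From now on $p$ is as in Lemma \ref{noform}. We use the equidistribution theorem of Chambert-Loir \cite{CL} and Yuan \cite{Yua}, for $f$ and for $f\times f$. At a place of good reduction the limit measure is the Dirac mass at the Gauss point, so the theorem takes the following form.

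\begin{theorem}[\cite{CL,Yua}]\label{equi}
Let $n\in\{1,2\}$. Let $(z_i)$ be a sequence in $(\PP^1)^n(\Qb)$ that has only finitely many terms in each proper closed subset. Suppose that the canonical heights of the coordinates of $z_i$ tend to zero. Then, for every multihomogeneous form $\Theta$ over $\Qb$ of Gauss norm $1$,
\[
\int_{G_K}\min\bigl(1,-\log|\Theta(gz_i)|\bigr)\,dg\longrightarrow0.
\]
\end{theorem}

\begin{proposition}\label{pairs}
Let $\eta>0$ and let $w=|k_v|^j$ with $j\geq0$. For $\varepsilon>0$ put
\[
\Sigma(\varepsilon)=\{(x,y)\in\PP^1(\Qb)^2:\hh_f(x),\hh_f(y)\leq\varepsilon,\ m(x^w,y)\geq\eta\}.
\]
Let $\varepsilon$ be small enough. If $w>1$, then $\Sigma(\varepsilon)$ is finite. If $w=1$, then it has only finitely many points outside the diagonal.
\end{proposition}

\begin{proof}
\emph{Step 1: an invariant closed set.} For all small $\varepsilon$, the sets $\Sigma(\varepsilon)$ have the same Zariski closure $W$. It is defined over $K$. Good reduction and (P3) give
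\[
\delta(f(a),f(b))\leq\delta(a,b),\qquad\delta(f(a)^w,f(a^w))\leq|p|.
\]
As $\log p>1$, it follows that $f\times f$ maps $\Sigma(\varepsilon/d)$ into $\Sigma(\varepsilon)$. So it maps $W$ into $W$.

If $W$ were the whole surface, we could choose $z_i\in\Sigma(1/i)$ as in Theorem \ref{equi}. Since $\delta(x^w,y)=|x_0^wy_1-x_1^wy_0|$, the proximities would tend to zero. So $\dim W\leq1$.

Let $\Gamma$ be a bihomogeneous form over $K$ that defines the union of the curves in $W$, with the diagonal left out if $w=1$. We have to show that $\Gamma$ is constant. Assume that it is not.

\emph{Step 2: the reduction of $\Gamma$.} There are distinct points $(x_i,y_i)\in\Sigma(1/i)$ on $\Gamma=0$. Suppose that infinitely many $x_i$ equal the same point $a$. Apply Theorem \ref{equi} to the corresponding $y_i$ and to the linear forms vanishing at the conjugates of $a^w$. This gives $m(a^w,y_i)\to0$, which is false. So we may assume that the $x_i$ are distinct. The form $\Theta(x)=\Gamma(x,x^w)$ satisfies
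\[
|\Theta(gx_i)|\leq\delta((gx_i)^w,gy_i)\qquad\text{for all }g\in G_K.
\]
By Theorem \ref{equi}, it cannot have Gauss norm $1$. Hence $\bar\Gamma(x,x^w)$ is identically zero.

\emph{Step 3: a periodic branch.} Now let $x$ be a variable, and extend the Gauss norm to an algebraic closure of $\Qb(x)$. Factoring $\Gamma(x,\cdot)$ there and using Step 2, we find a root $y$ with $\bar y=\bar x^w$. If $w=1$, then $y\neq x$.

Each pair $(x',y')=(f^n(x),f^n(y))$ lies on a curve in $W$. Moreover $\bar x'$ is transcendental over $\overline{\F}_p$ and $\bar y'=(\bar x')^w$. If $w=1$, then still $y'\neq x'$, because $(y'-x')/(y-x)$ reduces to $(\bar f^n)'(\bar x)\neq0$. There are finitely many curves in $W$, and the Gauss norm has finitely many extensions to a given finite extension of $\Qb(x)$. So two of these pairs define the same curve and the same norm on its function field. We replace $(x,y)$ by the first of the two. Then, for some iterate $R=f^k$, there is an isometric $\Qb$-endomorphism $\theta$ of $\Qb(x,y)$ with
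\[
\theta(x)=R(x),\qquad\theta(y)=R(y).
\]

\emph{Step 4: an invariant form.} Put $u=y-x$ if $w=1$ and $u=dy/dx$ if $w>1$. In both cases $u\neq0$. The value group is that of $\Qb$, so after multiplying by a constant we may assume that $|u|=1$. (For $w>1$ this is the classical device of dividing the differential of a Frobenius lift.) In the two cases we have
\[
\frac{\theta(u)}u=\frac{R(y)-R(x)}{y-x}\qquad\text{and}\qquad\frac{\theta(u)}u=\frac{R'(y)}{R'(x)}.
\]
Since $\bar R$ is defined over $k_v$, reduction gives $\bar\theta(\bar u)=\lambda\bar u$, where $\lambda=\bar R'(\bar x)$ or $\lambda=\bar R'(\bar x)^{w-1}$, respectively.

The element $\bar u\neq0$ is algebraic over $\overline{\F}_p(\bar x)$. Let its minimal polynomial have degree $n$ and constant term $U(\bar x)$. Then the minimal polynomial of $\lambda\bar u$ has degree $n$ and constant term $\lambda^nU(\bar x)$. Applying $\bar\theta$ to the first polynomial also gives a monic polynomial of degree $n$ with root $\lambda\bar u$, and its constant term is $U(\bar R(\bar x))$. The two polynomials must agree. So $U\circ\bar R=\lambda^nU$, contradicting Lemma \ref{noform}.
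\end{proof}

\section{Some lemmas on algebraic groups}\label{groups}

Let $\cG$ be $\Gm\subset\PP^1$, or an abelian variety $B\subset\PP^r$ over $K$ embedded by a symmetric very ample line bundle. We write $\cG$ additively. Put $\|P\|=h(P)$ in the first case and $\|P\|=\hh(P)^{1/2}$ in the second. This is a $G_K$-invariant seminorm that vanishes exactly on the torsion points. In the second case we put $b=\dim B$. We take $p$ so large that the closure of $B$ in $\PP^r$ over $\cO_v$ is an abelian scheme, and that
\begin{equation}\label{largep}
(1+p^{-1/2})^{2b}<2.
\end{equation}

\begin{lemma}\label{homothety}
There are an integer $a\geq2$ and an element $\sigma\in G_K$ that acts on $\cG[p^\infty]$ as multiplication by $a$ and whose image in $G$ is central.
\end{lemma}

\begin{proof}
Let $A=E$ if $\cG=\Gm$ and $A=E\times B$ otherwise. Put $F'=K(A[p^\infty])$. The Lie algebra of $\Gal(F'/K)$ is reductive by Faltings \cite{Fal}, and it contains the scalars by Bogomolov \cite{Bog}.

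Its quotient $\Lie\Gal(F\cap F'/K)$ is again reductive, and it has trivial center. For otherwise $F$ would contain a $\Z_p$-extension of a finite extension of $K$. A $\Z_p$-extension has infinite inertia at some place above $p$, whereas the inertia groups of $F/K$ above $p$ are finite.

So the scalars lie in the Lie algebra of $\Gal(F'/F\cap F')$, and this group contains multiplication by some integer $a_0\geq2$. Extend it to $\sigma\in G_K$ acting trivially on $F$. By \eqref{embedding}, $\sigma$ is central in $G$. It acts as $a_0$ on $A[p^\infty]$ and, by the Weil pairing, as $a_0^2$ on $\mu_{p^\infty}$.
\end{proof}

The next lemma uses the amplification by powers of $p$ that is familiar from \cite{BS}.

\begin{lemma}\label{close}
Let $\eta>0$. There is $\varepsilon>0$ with the following property. If $P,P'\in\cG(\Qb)$ satisfy $\|P\|,\|P'\|\leq\varepsilon$ and $m(P,P')\geq\eta$, then $P'-P\in\cG[p^\infty]$.
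\end{lemma}

\begin{proof}
Let $R=P'-P$. On $B$ the distance $\delta$ is invariant under translation, so $m(R,0)\geq\eta$. On $\Gm$, division by $P$ increases distances by a factor of at most $\max(|P|,|P|^{-1})$, so $m(R,0)\geq\eta-2[K:\Q]h(P)$. In both cases we may assume that $m(R,0)\geq\eta/2$. Then $\delta(gR,0)\leq e^{-\eta/4}$ for a set of $g$ of measure at least $\eta/4$.

In the formal group we have $\delta(pS,0)\leq\delta(S,0)\max(|p|,\delta(S,0))$. Hence
\[
\int_{G_K}-\log\delta(gp^kR,0)\,dg\geq c_1k
\]
for all $k$, where $c_1>0$ depends only on $\eta$. If $p^kR\neq0$, then Liouville's inequality bounds the left-hand side by $[K:\Q](h(p^kR)+h(0)+\log2)$. The projective height differs from the canonical height by a bounded amount. So for a suitable $k$, independent of $R$, either $p^kR=0$ or $\|p^kR\|\geq1$. The latter is impossible once $2\varepsilon p^k<1$.
\end{proof}

\section{Descent and the final bound}\label{final}

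\begin{theorem}\label{groupgap}
Let $\cG$ be as in Section \ref{groups} and let $D\geq1$. Then $\|P\|$ is bounded from below by a positive constant on the non-torsion points $P\in\cG(\Qb)$ with $[\cL(P):\cL]\leq D$.
\end{theorem}

\begin{proof}
Let $P$ be such a point. We derive a contradiction under the assumption that $\|P\|$ is small enough in terms of $\cL$, $\cG$ and $D$.

First we replace $P$ by the sum of those of its conjugates over $\cL$ that differ from $P$ by a torsion point. This multiplies $\|P\|$ by an integer between $1$ and $D$ and does not increase the degree. Afterwards,
\begin{equation}\label{separated}
\text{distinct conjugates of $P$ over $\cL$ never differ by a torsion point.}
\end{equation}
Since $\cL/K$ is Galois, the same is true of $\tau P$ for every $\tau\in G_K$.

Take $\sigma$ and $a$ from Lemma \ref{homothety}, and put
\[
P_j=\sigma^jP\quad(0\leq j\leq D),\qquad Q_j=P_{j+1}-aP_j\quad(0\leq j<D).
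\]
Then $(a-1)\|P\|\leq\|Q_j\|\leq(a+1)\|P\|$. So the $Q_j$ are small and are not torsion points. The tuple $\mathbf Q=(Q_0,\dots,Q_{D-1})$ has degree at most $D^{D+1}$ over $\cL$. We apply Proposition \ref{dichotomy} to it, with $s=1$ for $\Gm$ and $s=2b$ for $B$.

\emph{Case (R).} There is $\tau\in G_K$ with $\tau\mathbf Q\neq\mathbf Q$ and $m(Q_j,\tau Q_j)\geq\eta$ for all $j$. Put $S_j=\tau P_j-P_j$. By Lemma \ref{close},
\begin{equation}\label{recursion}
S_{j+1}-aS_j=\tau Q_j-Q_j\in\cG[p^\infty]\qquad(0\leq j<D).
\end{equation}
Hence $\|S_j\|=a^j\|S_0\|$ for $0\leq j\leq D$.

On the other hand, $S_j=\sigma^j(\tau_jP-P)$ with $\tau_j=\sigma^{-j}\tau\sigma^j$. As $\sigma$ is central in $G$, the automorphisms $\tau_j$ and $\tau$ agree on $\cL$. So $\tau_jP$ is one of the at most $D$ conjugates of $\tau P$ over $\cL$. It follows that two of the $D+1$ numbers $\|S_j\|$ are equal. Since $a\geq2$, all of them vanish.

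Thus every $\tau_jP$ differs from $P$ by a torsion point. By \eqref{separated} we get $\tau_jP=\tau P$, that is, $S_j=\sigma^jS_0$. The operator $\sigma-a$ kills the $p$-primary part of the torsion point $S_0$. So
\[
\tau Q_j-Q_j=\sigma^j(\sigma-a)S_0
\]
has order prime to $p$. By \eqref{recursion} it is zero for every $j$. This contradicts $\tau\mathbf Q\neq\mathbf Q$.

\emph{Case (F).} Put $Q=Q_0$. If $\cG=\Gm$, then $m(qQ,\varphi_1Q)\geq\eta$ in additive notation. Lemma \ref{close} gives $q\|Q\|=\|\varphi_1Q\|=\|Q\|$, which is impossible.

If $\cG=B$, let $\sum_{j=0}^{2b}c_jT^j$ be the characteristic polynomial of the $q$-Frobenius of the reduction of $B$. Put $\varphi_0=1$ and $R=\sum_jc_j\varphi_jQ$. Suppose that $|p|\leq|t|<1$ and that $g\varphi_jQ$ agrees with $(gQ)^{q^j}$ modulo $t$ for all $j$. Modulo $t$, raising coordinates to the $q$-th power is the Frobenius endomorphism, so $gR$ agrees with $0$ modulo $t$. As $\log p>1$, condition (F) implies $m(R,0)\geq\eta$. By Lemma \ref{close}, $R$ is a torsion point. Since $\|\varphi_jQ\|=\|Q\|>0$, we obtain
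\[
|c_0|\leq|c_1|+\dots+|c_{2b}|.
\]
But all roots of the polynomial have absolute value $\sqrt q$. So $|c_0|=q^b$ and, by \eqref{largep},
\[
|c_0|+\dots+|c_{2b}|\leq(1+\sqrt q)^{2b}<2q^b.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
By Lemma \ref{enlarge} we may assume that $B$ and the line bundle are defined over $K$. Replace the bundle by a very ample power and apply Theorem \ref{groupgap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We may assume that $f\in K(x)$. Choose $p$ with (P1), (P2), (P3) and the properties of Lemma \ref{noform}. Let $x$ have degree at most $D$ over $\cL$. Proposition \ref{dichotomy} with $s=1$ gives a conjugate $y$ of $x$ over $K$ such that
\[
y\neq x\text{ and }m(x,y)\geq\eta,\qquad\text{or}\qquad m(x^q,y)\geq\eta.
\]
Here $q$ and $\eta$ do not depend on $x$, and $\hh_f(y)=\hh_f(x)$. Now apply Proposition \ref{pairs} with $w=1$ and with $w=q$.
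\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ is not special, this follows from Theorem \ref{finite}. Otherwise $f\circ\pi=\pi\circ\psi$ with $\pi:\cG\to\PP^1$, and by Lemma \ref{enlarge} we may assume that these data are defined over $K$. The limit defining $\hh_f$ shows that $\hh_f(\pi(P))$ is a fixed positive multiple of $\|P\|$ if $\cG=\Gm$, and of $\|P\|^2$ if $\cG$ is an elliptic curve.

With at most two exceptions, every $x\in\PP^1(\Qb)$ is of the form $\pi(P)$. If $x$ is not preperiodic and has degree at most $D$ over $\cL$, then $P$ is a non-torsion point of degree at most $D\deg\pi$ over $\cL$. Theorem \ref{groupgap} bounds $\|P\|$ from below, and hence also $\hh_f(x)$.
\end{proof}

\end{document}
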